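\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb N}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\E{\mathbb E}
\def\F{\mathcal F}\def\K{\mathcal K}\def\Uu{\mathfrak U}

\begin{document}
\title{The isometry classes of exchangeable coalescent trees\\ and a universal evolving genealogy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what remains of an exchangeable coalescent tree when both the leaf labels and the sampling measure are removed. For $\Xi$-coalescents with boundedly many simultaneous mergers and without events that involve all blocks, we decide exactly when two trees can be coupled to be almost surely isometric. In particular, all dust-free $\Lambda$-coalescents that stay infinite give the same random metric space as the Bolthausen-Sznitman coalescent. Their lookdown genealogies are, at all times simultaneously, those of one explicit branching population. In the dust-free case, the metric determines the sampling measure if and only if the coalescent comes down from infinity.
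\end{abstract}
{\scriptsize\tableofcontents}

\section{Introduction}
\subsection{Background on coalescent trees and their sampling measures}
The $\Lambda$-coalescents \cite{Pit} and the $\Xi$-coalescents \cite{S} model the ancestry of an infinite sample from a neutral population. Twice the time back to the common ancestor of two individuals defines a random ultrametric $\rho$ on $\N$. We call the completion $X$ of $(\N,\rho)$ the coalescent tree. Evans \cite{Ev} studied this space for Kingman's coalescent, and Berestycki, Berestycki, and Schweinsberg \cite{BBS} studied it for Beta-coalescents.

The theory of unlabeled genealogies equips $X$ with more structure. Greven, Pfaffelhuber, and Winter \cite{GPW09} show that the tree of a dust-free $\Lambda$-coalescent carries a sampling measure $\mu$, which records the frequencies of the families. Gufler \cite{G} represents every exchangeable ultrametric, with or without dust, as a sample from a random marked metric measure space. Thus the law of the coalescent survives the removal of the labels, provided that the measure is kept.

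The reason given in \cite[Section 1.1]{G} for keeping the measure is that an infinite permutation of $\N$ can change frequencies while preserving the isometry class. This concerns arbitrary ultrametrics. It leaves open whether a typical coalescent tree determines its measure, and how much the metric alone says about the reproduction mechanism. Biehler and Pfaffelhuber \cite{BP} found one thing that it says: the tree of a dust-free $\Lambda$-coalescent is compact if the coalescent comes down from infinity, and it is not even locally compact otherwise.

\subsection{The isometry classification}
We answer both questions for all $\Xi$-coalescents in which the number of simultaneous mergers is bounded and no event involves all blocks. This class contains the $\Lambda$-coalescents with $\Lambda\{1\}=0$ and their fourfold versions from diploid models \cite{BLS}.

Theorem \ref{thm:class} states when the trees of two such coalescents can be coupled to be almost surely isometric. For $\Lambda$-coalescents, there are three cases.
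\begin{itemize}
\item If the coalescent comes down from infinity, or if $\int x^{-2}\Lambda(dx)<\infty$, then the law of the isometry class determines $\Lambda$.
\item If $\int x^{-1}\Lambda(dx)<\infty=\int x^{-2}\Lambda(dx)$, then the number $\int x^{-1}\Lambda(dx)$ is a complete invariant.
\item All dust-free $\Lambda$-coalescents that stay infinite have one and the same tree.
\end{itemize}
In the third case, not even the time scale can be recovered from the distances. Theorem \ref{thm:measure} shows that the metric of a dust-free coalescent tree determines $\mu$ exactly when the coalescent comes down from infinity. We do not classify coalescents with unboundedly many simultaneous mergers. For them, the last equivalence fails (Remark \ref{rem:unbounded}).

The idea is the following. Events that affect a finite set of ancestral lines at a finite rate can be listed in the order of time, so the metric may reveal their statistics. Events that occur at an infinite rate form a dense countable set without a preferred enumeration. We collect the events of the first kind in a Markov process, the \emph{visible history}, and we prove that every isometry invariant is a function of it (Theorem \ref{thm:invariants}). The classification then depends on the long-time behavior of this process.

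\subsection{A universal evolving genealogy}
The lookdown model of Donnelly and Kurtz \cite{DK} gives a coalescent tree at every time. Together with their sampling measures, these trees form the tree-valued Fleming-Viot processes of \cite{GPW13,G}. In Section \ref{sec:ld}, we define a branching population that has no parameters. We show that it is the family tree of the lookdown model for every dust-free $\Lambda$-coalescent that stays infinite. Hence all the corresponding tree-valued Fleming-Viot processes can be realized on the same evolving metric space, where they differ only in their measures.

\subsection{Further related work}
The closest precursor is the work of Tsirelson \cite{Ts} on random dense countable sets. He shows, for instance, that infinite samples from two equivalent densities can be coupled to agree as unordered sets. We take from him the definition of equality in law through couplings, and the use of Kellerer's duality \cite{Kel} together with exhaustion; see also Jaffe \cite{Ja}. The proof in Section \ref{sec:proof-ld} is in the spirit of the adapted enumerations of Aldous and Barlow \cite{AB}.

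Deriving zero-one laws from extension properties goes back to Gaifman \cite{Ga} and Fagin \cite{Fa}. Ackerman, Freer, Kruckman, and Patel \cite{AFKP} study exchangeable structures that obey a zero-one law without being concentrated on one isomorphism class, as our universal tree does. Vershik \cite{V} shows that many random metrics on $\N$ have the Urysohn space as their completion. Foutel-Rodier, Lambert, and Schertzer \cite{FLS} give another representation of exchangeable coalescents, which also retains the frequencies.

\section{Coalescent trees and their signatures}
\label{sec:trees}
We write $[n]=\{1,\ldots,n\}$. Let $\Delta$ be the set of sequences $x_1\geq x_2\geq\ldots\geq0$ with $|x|:=\sum_ix_i\leq1$, and let $|x|_2^2=\sum_ix_i^2$. Except in Remark \ref{rem:unbounded}, $\Xi$ and $\Xi'$ denote nonzero finite measures on $\Delta$ that satisfy
\begin{equation}
\label{eq:standing}
\Xi\{|x|=1\}=0\quad\text{and}\quad\Xi\{x_{K+1}>0\}=0\quad\text{for some }K\in\N.
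\end{equation}
The case $K=1$ is that of $\Lambda$-coalescents. We call the time parameter of a coalescent the \emph{height}.

We use three facts from Schweinsberg \cite{S}. The merger rates determine $\Xi$. Under \eqref{eq:standing}, the number of blocks is either a.\,s.\ finite at all positive heights or a.\,s.\ infinite at all heights, and we say accordingly that $\Xi$ \emph{comes down from infinity} or \emph{stays infinite}. Finally, let $\gamma_n$ be the mean rate at which the number of blocks decreases when it equals $n$. If $\sum_{n\geq2}1/\gamma_n<\infty$, then $\Xi$ comes down from infinity \cite[Section 5.5]{S}. In particular, this holds when $\Xi\{0\}>0$.

Let $\rho(i,j)$ be twice the height at which $i$ and $j$ merge, and let $X$ be the completion of $(\N,\rho)$. The closed balls of radius $2h$ in $X$ correspond to the blocks at height $h$. Such a ball is a \emph{node at height $h$} if it contains two points at distance $2h$. The space $X$ is compact if and only if $\Xi$ comes down from infinity. Objects that belong to $\Xi'$ carry a prime. We write
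\[\Xi\simeq\Xi'\]
if $\rho$ and $\rho'$ can be coupled such that $X$ and $X'$ are a.\,s.\ isometric.

Let $\nu(dx)=|x|_2^{-2}\Xi(dx)$ on $\Delta\setminus\{0\}$. We restrict $\nu$ to the sequences with exactly $k$ positive entries and list these entries in uniformly random order. This gives a symmetric measure $\nu_k$ on $(0,1)^k$. We set
\[\K=\{k:\nu_k\neq0\},\qquad
m_k=\min\Big\{m\in\{0,1,2\}:\int|x|^m\,\nu_k(dx)<\infty\Big\}\quad(k\in\K).\]
The minimum exists as $|x|^2\leq K|x|_2^2$. We call $(\K,(m_k)_{k\in\K})$ the \emph{signature} of $\Xi$. The coalescent is dust-free if and only if $\Xi\{0\}>0$ or $m_k=2$ for some $k$, see \cite[Proposition 30]{S}.

\section{Isometry classes of coalescent trees}
\subsection{The classification}
We divide the measures $\Xi$ into three classes and attach an invariant to each measure.
\begin{enumerate}
\item[(I)] $\Xi$ stays infinite, $1\in\K$, $m_1\geq1$, and $m_k=2$ for all $k\in\K\setminus\{1\}$. The invariant is the pair $(\K,g)$, where $g=\int x\,\nu_1(dx)\in(0,\infty]$.
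\item[(II)] $\Xi$ stays infinite, $\K=\{2\}$, and $m_2=2$. The invariant is the pair of numbers $\int x_1^2\,\nu_2(dx)$ and $\int x_1x_2\,\nu_2(dx)$.
\item[(III)] All other $\Xi$. The invariant is $\Xi$ itself.
\end{enumerate}

\begin{thm}
\label{thm:class}
We have $\Xi\simeq\Xi'$ if and only if $\Xi$ and $\Xi'$ belong to the same class and have the same invariant. In this case, there is a coupling in which the countable spaces $(\N,\rho)$ and $(\N,\rho')$ are already a.\,s.\ isometric.
\end{thm}
The proof is given in Section \ref{sec:proof-class}. The case $K=1$ reads as follows.

\begin{cor}
Let $\Lambda\neq\Lambda'$ be nonzero finite measures on $[0,1)$. Their coalescent trees can be coupled to be a.\,s.\ isometric if and only if both coalescents stay infinite,
\[\int x^{-2}\Lambda(dx)=\int x^{-2}\Lambda'(dx)=\infty,\quad\text{and}\quad
\int x^{-1}\Lambda(dx)=\int x^{-1}\Lambda'(dx)\ \text{ in }(0,\infty].\]
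\end{cor}

\begin{rem}
The Beta$(1,b)$-coalescents with $b>0$, run at any constant speed, all have the tree of the Bolthausen-Sznitman coalescent. The trees of the Beta$(2-\alpha,\alpha)$-coalescents with $0<\alpha<1$ agree after the distances are divided by $1-\alpha$. The coupling is essential here. Two independent trees are a.\,s.\ not isometric, as they have no positive distance in common.
\end{rem}

\begin{rem}
The image of Lebesgue measure on $(0,1)$ under $x\mapsto(x/4,x/4,x/4,x/4,0,\ldots)$ stays infinite and belongs to class III, so it is determined by its tree. If we add an arbitrarily small Bolthausen-Sznitman component, then the sum belongs to class I, and only $\K=\{1,4\}$ and $g=\infty$ can be recovered.
\end{rem}

\subsection{Recovering the sampling measure}
Let $\Xi$ be dust-free. By \cite[Corollary 3.12]{G}, the uniform distributions on $[n]$ converge a.\,s.\ weakly to a probability measure $\mu$ on $X$, and $\rho$ has the law of the distance matrix of a $\mu$-iid sequence. For a closed ball $B\subset X$, let $N_j(B)$ be the number of closed balls of radius $2^{-j}$ contained in $B$.

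\begin{thm}
\label{thm:measure}
Let $\Xi$ be dust-free.
\begin{enumerate}
\item[(i)] If $\Xi$ comes down from infinity, then a.\,s.,
\[\mu(B)=\lim_{j\to\infty}N_j(B)/N_j(X)\]
for all closed balls $B$ of positive rational radius. Thus the metric determines $\mu$.
\item[(ii)] If $\Xi$ stays infinite, then two copies of $(X,\rho,\mu)$ can be coupled such that they are a.\,s.\ isometric, while with positive probability no isometry between them preserves the measure.
\end{enumerate}
\end{thm}
We prove this in Section \ref{sec:proof-measure}. Assertion (i) is elementary. Assertion (ii) relies on the next section.

\section{Visible histories}
\label{sec:visible}
In this section, $\Xi$ stays infinite.

\subsection{The Poisson construction}
We use a form of the construction in \cite[Section 3]{S}. Let $\omega$ be a Poisson set of \emph{events} $e=(h_e,x_e)$ with heights $h_e>0$ and intensity $dh\otimes\sum_k\nu_k$. The \emph{type} $k(e)$ is the length of the vector $x_e$. We set $m(e)=m_{k(e)}$ and $x_{e,0}=1-|x_e|>0$. The event $e$ has \emph{boxes} $0,1,\ldots,k(e)$. Given $\omega$, let $\zeta_j(e)$, for $j\in\N$ and $e\in\omega$, be independent and equal to $\ell$ with probability $x_{e,\ell}$.

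Lineage $j$ enters box $\zeta_j(e)$ at the event $e$, until it first enters a nonzero box that contains one of the lineages $1,\ldots,j-1$. It then \emph{meets} that lineage and follows it from there on. A lineage \emph{takes part} in $e$ if it enters a nonzero box. The lineages that have met by height $h$ form the blocks of the $\Xi$-coalescent. A \emph{line} is the part of a lineage above some height. By taking expectations, we see that a.\,s., for all $b,j\in\N$,
\begin{equation}
\label{eq:sums}
\sum_{e:\,h_e\leq b}|x_e|^{m(e)}<\infty
\quad\text{and}\quad
\sum_{e:\,h_e\leq b,\ \zeta_j(e)\neq0}|x_e|<\infty.
\end{equation}

Let $\F_h$ be generated by the events of height at most $h$ and their variables $\zeta_j(e)$. Given $\omega$ and $\F_h$, the blocks at height $h$ move on by the same rule: at each event, distinct blocks choose their boxes independently. The law of this continuation is invariant under finite permutations of these blocks.

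Lemma \ref{lem:lineage} below shows that every nonzero box is entered by infinitely many distinct blocks. Hence the nodes of $X$ are the pairs $(e,\ell)$ with $1\leq\ell\leq k(e)$, and a line starts from each of them. In particular, $k(e)$ is the number of nodes at height $h_e$.

\subsection{Isometry invariants}
An event $e$ is \emph{visible} from a family of lines if at least $m(e)$ of these lines take part in $e$. Here we count only lines that start strictly below $h_e$, and lines that have met below $h_e$ count as one. An event in which two of the lines meet is always visible.

Let $I$ be a finite, possibly empty, tuple of distinct positive integers. We start with the list of the lineages in $I$ and move upwards. At each event $e$ that is visible from the current list, we note the triple $(h_e,k(e),f_e)$, where $f_e$ is the vector of the boxes that the listed lines enter. Then we delete the participants from the list and append the lines of \emph{all} nodes of $e$, in the order of their boxes. The sequence of these triples is the \emph{visible history} $V(I)$. Its part below height $b$ is denoted by $V_b(I)$.

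The visible history is a Markov jump process with respect to $(\F_h)$. When the list has $n$ lines, a pair $(k,f)$ with $k\in\K$ and at least $m_k$ nonzero entries in $f$ occurs at rate
\begin{equation}
\label{eq:rates}
\int\prod_{i=1}^nx_{f(i)}\;\nu_k(dx)\in(0,\infty),\qquad\text{where }x_0=1-|x|.
\end{equation}
We check in Section \ref{sec:lines} that there is no explosion. The law of $V(I)$ depends only on the length of $I$. For $j\notin I$, the history $V(I)$ is a function of $V(I,j)$, and this function depends only on the signature.

The following extension property is the main step. It says that whatever a further lineage can do with positive probability is done by some lineage.

\begin{prop}
\label{prop:extension}
Let $I$ have length $n\geq0$, let $E$ be a Borel set of histories, and let
$p_E(v)=\P(V([n+1])\in E\mid V([n])=v)$. Then a.\,s.,
\[V(I,j)\in E\text{ for some }j\notin I\quad\Longleftrightarrow\quad p_E(V(I))>0.\]
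\end{prop}

Let $\Uu$ be the space of ultrametrics on $\N$ with the product topology. We call a subset of $\Uu$ \emph{invariant} if it is preserved by all bijections of $\N$. This is much more restrictive than the invariance under finite permutations that underlies the ergodic decomposition in \cite[Section 3.5]{G}.

\begin{thm}
\label{thm:invariants}
Let $B\subset\Uu$ be an invariant Borel set.
\begin{enumerate}
\item[(i)] The event $\{\rho\in B\}$ is a.\,s.\ equal to an event in $\sigma(V(\emptyset))$. In particular, it has probability $0$ or $1$ if $m_k\geq1$ for all $k\in\K$.
\item[(ii)] Assume that $m_k\geq1$ for all $k\in\K$, that $\Xi'$ stays infinite and has the same signature as $\Xi$, and that the laws of $V([n])$ and $V'([n])$ are equivalent for each $n$. Then $\P(\rho\in B)=\P(\rho'\in B)$.
\end{enumerate}
\end{thm}
These two results are proved in Sections \ref{sec:proof-extension} and \ref{sec:proof-invariants}.

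\section{Universality in the lookdown model}
\label{sec:ld}
Let $\Lambda$ be a nonzero finite measure on $(0,1)$. The $\Lambda$-lookdown model in two-sided time has one particle on each level in $\N$. It is driven by Poisson points $(t,x)$ with intensity $dt\otimes x^{-2}\Lambda(dx)$. At such a point, each level is marked independently with probability $x$. The particle on the lowest marked level places one child on every other marked level. The particles above this parent move up to the remaining levels and keep their order. A particle dies if its level reaches infinity. Let $\rho_t(i,j)$ be the genealogical distance between the particles on levels $i$ and $j$ at time $t$. Each $\rho_t$ is the ultrametric of a $\Lambda$-coalescent, see \cite[Sections 5 and 9]{G}.

We compare this with the following \emph{universal population}. One individual, the root, is alive at all times $t\in\R$. Each individual carries an independent Poisson process on $\R\times[0,\infty)$ with Lebesgue intensity. At the time coordinate of each of its points after its own birth, it has countably infinitely many children. No individual dies. Let $U_t$ be the set of individuals born by time $t$. For $u,v\in U_t$, let $d_t(u,v)=2(t-s)$, where $s\leq t$ is the supremum of the times at which $u$ and $v$ have the same ancestor.

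\begin{thm}
\label{thm:ld}
Assume that the $\Lambda$-coalescent is dust-free and stays infinite. Then the lookdown model and the universal population can be coupled such that a.\,s., there is a bijection between particles and individuals that preserves parents and birth times. In particular, a.\,s.,
\[(\N,\rho_t)\text{ is isometric to }(U_t,d_t)\quad\text{for all }t\in\R.\]
\end{thm}
The proof, in Section \ref{sec:proof-ld}, does not use visible histories. The next corollary shows that the metric also forgets smooth deterministic changes of the population size.

\begin{cor}
Let $\Lambda$ be as in Theorem \ref{thm:ld}. Let $\varphi$ be a homeomorphism of $[0,\infty)$ with a continuous positive derivative on $(0,\infty)$. Then a copy of $(\N,\varphi\circ\rho)$ and a copy of $(\N,\rho)$ can be coupled to be a.\,s.\ isometric.
\end{cor}
\begin{proof}
Let $\Phi(t)=-\varphi(-2t)/2$ for $t<0$. The map $(t,y)\mapsto(\Phi(t),y/\Phi'(t))$ preserves Lebesgue measure on $(-\infty,0)\times[0,\infty)$. Applied to the Poisson processes of all individuals, it preserves the law of the family tree before time $0$ and turns $d_0$ into $\varphi\circ d_0$.
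\end{proof}

\section{Proofs of the general results}
In Sections \ref{sec:lines} -- \ref{sec:proof-invariants}, we assume that $\Xi$ stays infinite.

\subsection{Further lineages and the number of visible lines}
\label{sec:lines}
A \emph{target} $\tau$ is either a nonzero box of an event or a positive integer. Its height $h_\tau$ is the height of the event or the integer itself, respectively.

\begin{lem}
\label{lem:lineage}
A.\,s., for all $n\in\N$, all finite $C\subset\omega$, and all targets $\tau$, there are infinitely many $j>n$ with the following properties.
\begin{enumerate}
\item[(a)] Lineage $j$ meets no lineage $i<j$ below $h_\tau$, and it enters $\tau$ if $\tau$ is a box.
\item[(b)] Below $h_\tau$, it takes part only in events $e\notin C$ with $m(e)=2$ in which none of the lineages $1,\ldots,n$ takes part.
\end{enumerate}
\end{lem}
\begin{proof}
We condition on $\omega$ and fix $n$, $C$, and $\tau$, for which there are countably many choices. Let $F$ be the set of events below $h_\tau$ that are forbidden by (b). By \eqref{eq:sums}, we have $\sum_{e\in F}|x_e|<\infty$, so $\prod_{e\in F}x_{e,0}>0$. Let $c>0$ be this product, multiplied by the probability of the box $\tau$ if $\tau$ is a box.

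Let $y_{e,j}$ be the total probability of the nonzero boxes of $e$ that contain one of the lineages $1,\ldots,j-1$. Given these lineages, lineage $j$ meets none of them below $h_\tau$ with probability
$q_j=\prod_{e:\,h_e<h_\tau}(1-y_{e,j})$. As $\Xi$ stays infinite, this happens for infinitely many $j$. L\'evy's conditional Borel-Cantelli lemma gives $\sum_jq_j=\infty$ a.\,s. For $j>n$, the conditional probability of (a) and (b) is at least $cq_j$. The same lemma now yields the assertion.
\end{proof}

For given $n$ and $x$, let $S$ be binomial with parameters $n$ and $|x|$, and let $Q=(S-1)_+$. Thus $S$ is the number of participants among $n$ lines. We set
\[\lambda(n)=\int\P(S\geq2)\,\nu(dx),\qquad\psi(n)=\int\E[Q]\,\nu(dx).\]
Both functions are nondecreasing, $\lambda\leq\psi$, and $\lambda(n)=O(n^2)$. From $\E[Q]=n|x|-1+(1-|x|)^n$, we obtain
\begin{equation}
\label{eq:identity}
\frac{\psi(n)}n-\frac{\psi(n-1)}{n-1}=\frac{\lambda(n)}{n(n-1)}\qquad(n\geq2).
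\end{equation}
Each further participant enters the box of the first one with probability $|x|_2^2/|x|^2\geq1/K$. Hence $\gamma_n\geq\psi(n)/K$, and as $\Xi$ stays infinite,
\begin{equation}
\label{eq:diverge}
\sum_{n\geq2}1/\psi(n)=\infty.
\end{equation}
By \eqref{eq:identity}, $\psi$ grows at least linearly. The total rate of visible events for $n$ lines is therefore at most $\lambda(n)+O(n)=O(\psi(n))$. Each such event adds at most $K$ lines. By \eqref{eq:diverge} and comparison with a pure birth process, the visible history does not explode.

When $K\geq3$, the number of lines can have an upward drift at arbitrarily large states. The next lemma shows that in class I, it is nevertheless absorbed.

\begin{lem}
\label{lem:absorb}
If $\Xi$ belongs to class I and $I\neq\emptyset$, then the number of lines in $V(I)$ a.\,s.\ reaches $1$ and stays there.
\end{lem}
\begin{proof}
A visible event with fewer than two participants has type $1$ and exactly one participant, so it does not change the number $L$ of lines. Hence $1$ is absorbing, and $L$ moves from $n$ to $n-S+k$ at the events of type $k$ with $S\geq2$. Below, $c_1,c_2,\ldots$ are positive constants that depend only on $\Xi$.

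\emph{Step 1: a lower bound for absorption.} Choose $y\in(0,1)$ with $\nu_1[y,1)>0$. The events of type $1$ with $Q\geq yn/2$ have a positive rate for each $n\geq2$. By the law of large numbers, this rate is bounded away from zero. Each such event reduces $L$ to at most $(1-y/2)n$. From a state $n\leq N$, a run of $O(\log N)$ of them leads to $1$. As $\lambda(n)=O(N^2)$, the chain is absorbed without any upward jump with probability at least
\[p_N=\exp(-c_1\log^2N).\]

\emph{Step 2: choice of a scale.} We fix a small $\varepsilon>0$, to be specified in Step 3. By \eqref{eq:diverge}, there are arbitrarily large $N$ with $\psi(N)\leq N\log^2N$. For such an $N$, let $\theta=\log^3N$. We define $\lambda^\circ$ and $\psi^\circ$ like $\lambda$ and $\psi$, but integrate only over $|x|\leq1/\theta$. They also satisfy \eqref{eq:identity}. Hence
\[H(n)=1/\theta+\psi^\circ(n)/n\]
is nondecreasing, and it lies between $1/\theta$ and $1+\log^2N$ for $n\leq N$. So $\log H$ increases by $O(\log\log N)$ on $[\sqrt N,N]$, while this interval contains of order $\log N$ disjoint intervals of the form $[R,4R)$. For large $N$, we thus find an integer $R\in[\sqrt N,N/4]$ with $H(4R)\leq(1+\varepsilon)H(R)$. By \eqref{eq:identity},
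\[\lambda^\circ(2R)/(4R)\leq H(4R)-H(2R)\leq\varepsilon H(R).\]
With $s=\theta/R$, which tends to zero as $N\to\infty$, this gives
\begin{equation}
\label{eq:scale}
s\lambda^\circ(n)\leq4\varepsilon\big(1+s\psi^\circ(n)\big)\qquad(R\leq n\leq2R).
\end{equation}

\emph{Step 3: a supermartingale.} Let $R\leq n\leq2R$ and let $N$ be large. We apply the generator of $L$ to $n\mapsto e^{sn}$ and divide by $e^{sn}$. As $k-S\leq K-Q$, the result is at most
\begin{equation}
\label{eq:generator}
(e^{sK}-1)\lambda(n)-\int\E[1-e^{-sQ}]\,\nu(dx).
\end{equation}
We have $\nu\{|x|>1/\theta\}=O(\theta^2)$ and $s\theta^2\to0$. By \eqref{eq:scale}, the first term is therefore at most $8K\varepsilon(1+s\psi^\circ(n))+o(1)$.

As $sn\geq\theta\to\infty$, the set $\{|x|\geq y\}$ contributes at least $c_2:=\nu\{|x|\geq y\}/2$ to the integral. Now let $|x|\leq1/\theta$, so that $n|x|\leq2/s$. The Cauchy-Schwarz inequality gives
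\[\E[S(S-1)]^2\leq\E[Q]\,\E[S^2(S-1)]\leq\E[Q]\,(n|x|+2)\,\E[S(S-1)].\]
Hence $\E[Q^2]\leq\E[S(S-1)]\leq(2/s+2)\E[Q]$. Using the Cauchy-Schwarz inequality again, we obtain
\[\E[1-e^{-sQ}]\geq\E\Big[\frac{sQ}{1+sQ}\Big]\geq\frac{s\,\E[Q]^2}{\E[Q]+s\E[Q^2]}\geq\frac{s\,\E[Q]}4.\]
The integral in \eqref{eq:generator} is thus at least $c_2+s\psi^\circ(n)/4$. We choose $\varepsilon$ such that $8K\varepsilon<\min\{c_2/2,1/4\}$. Then \eqref{eq:generator} is negative, and $e^{sL}$ is a supermartingale until $L$ leaves $[R,2R]$.

\emph{Step 4: conclusion.} From a state in $[R,R+K]$, the chain exceeds $2R$ before it falls below $R$ with probability at most $e^{sK-\theta}\leq2e^{-\theta}$. For large $N$, it starts below $R$. By Step 1, the expected number of its entrances into $[R,\infty)$ is at most $1/p_N$. Hence
\[\P(\sup L=\infty)\leq2\exp(c_1\log^2N-\log^3N)\]
for arbitrarily large $N$. So $L$ is a.\,s.\ bounded, and by Step 1 it is absorbed.
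\end{proof}

\subsection{Proof of the extension property}
\label{sec:proof-extension}
We build a prescribed history from the top down, one event at a time. The intermediate stages are the following objects.

Fix $b\in\N$. A \emph{configuration} $(I,C)$ consists of a tuple $I$ and a finite set $C$ of events below $b$. Its lines are the lineages in $I$ and the lines of all nodes of the events in $C$. It is \emph{closed} if $C$ contains every event below $b$ that is visible from these lines. The \emph{record} of a closed configuration is the sequence $(h_e,k(e),f_e)_{e\in C}$, formed as in the definition of $V(I)$. Omitting the heights, but keeping their order, gives the \emph{diagram}. The diagram thus consists of the ordered types and of the first node of $C$, if any, that each line enters. The history $V_b(I)$ is the record of the smallest closed configuration with tuple $I$.

\begin{lem}
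\label{lem:event}
Let $r\geq0$ and let $A\subset\R^r\times(0,b)$ be a Borel set. For a set $C$ of $r$ events, let $A_C$ be the section of $A$ at their ordered heights. Then a.\,s., the following holds for every closed configuration $(I,C)$ with $\#C=r$ such that $A_C$ has positive Lebesgue measure and lies in one component $J$ of $(0,b)\setminus\{h_e:e\in C\}$.

Let $k\in\K$ with $m_k\geq1$. Prescribe either that no line of $(I,C)$ takes part, or, if $m_k=2$, that just one specified line that is present in $J$ takes part and enters a specified box. Call the remaining nonzero boxes free. For each free box, prescribe as a target either $b$ or a node of $C$ above $J$. Then there is an event $e$ of type $k$ with $h_e\in A_C$ such that
\begin{enumerate}
\item[(a)] the lines of $(I,C)$ take part in $e$ as prescribed,
\item[(b)] the line from each free box reaches its target without taking part in an event of $C$ before,
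\item[(c)] the configuration $(I,C\cup\{e\})$ is closed.
\end{enumerate}
\end{lem}
\begin{proof}
By Mecke's formula, $\omega$ a.\,s.\ has the following property for all $C$ with $\#C=r$ and all intervals $J'$ with rational endpoints for which $A_C\cap J'$ has positive measure. If $m_k\geq1$, then infinitely many events of type $k$ have their height in $A_C\cap J'$. If $m_k=2$, then for each $\ell\in[k]$, the sum of $x_{e,\ell}$ over these events is infinite.

We condition on such an $\omega$ that also satisfies the first part of \eqref{eq:sums}. There are countably many choices of $I$, $C$, $k$, and the prescriptions, so we fix them. We call the lines of $(I,C)$ \emph{old}, and we denote the number of free boxes by $d$. By Lebesgue's density theorem, there is an $a\in J$, not the height of an event, such that $A_C\cap(a-\delta,a)$ has positive measure for every $\delta>0$.

\emph{Step 1: above $a$.} Consider $d$-tuples of distinct blocks at height $a$ that do not lie on old lines. Such a tuple is \emph{good} if its lines reach the respective targets without taking part in an event of $C$ before, and if no event outside $C$ with height in $(a,b)$ is visible from these lines together with the old ones.

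If $(I,C)$ is closed, then a good tuple exists. To see this, apply Lemma \ref{lem:lineage} once for each target, each time with $n$ so large that the old lines and the lines chosen before are parts of the lineages $1,\ldots,n$. After reaching a target node, a new line coincides with an old one. If some new line takes part in an event before reaching its target, consider the last chosen such line. By property (b) in Lemma \ref{lem:lineage}, it is the only participant among all these lines, and two would be needed for visibility.

Let $T_1,T_2,\ldots$ be disjoint tuples, chosen $\F_a$-measurably. Any tuple $T$ is disjoint from all but finitely many of them. Given $\F_a$, the indicators that $T$ and these $T_i$ are good form an infinite exchangeable sequence. Such a sequence a.\,s.\ does not contain exactly one $1$. As there are countably many $T$,
\[\varepsilon_M:=\P(\text{some tuple is good, but none of }T_1,\ldots,T_M\text{ is})\to0\quad(M\to\infty).\]
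By exchangeability, the conditional probability of this event given $\F_a$ is the same for every $\F_a$-measurable choice of $M$ disjoint tuples. For $d=0$, we have $\varepsilon_M=0$.

\emph{Step 2: just below $a$.} Fix $M\in\N$ and $\varepsilon>0$, and let $N=\#I+K(r+M)$. By \eqref{eq:sums}, there is a $\delta>0$ with $(a-\delta,a)\subset J$ and
\[N^2\sum_{e:\,a-\delta<h_e<a}|x_e|^{m(e)}<\varepsilon.\]
We choose a finite set $D$ of events of type $k$ with heights in $A_C\cap(a-\delta,a)$. If no participant is prescribed, we take $M$ events with $N\sum_{e\in D}|x_e|<\varepsilon$, and we \emph{accept} all of them. This is possible as there are infinitely many candidates and their values $|x_e|^2$ are summable. Otherwise, we accept the first $M$ events of $D$ at which the specified line enters the specified box $\ell$. We then take $\sum_{e\in D}x_{e,\ell}$ so large that fewer than $M$ events are accepted with probability less than $\varepsilon$.

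We follow the old lines and the lines from the free boxes of the accepted events. These are at most $N$ lines, so an event $e$ is visible from them with probability at most $(N|x_e|)^{m(e)}$. Hence the following holds with probability at least $1-2\varepsilon$: there are $M$ accepted events, no event in $(a-\delta,a)$ is visible from the followed lines, and no followed line other than the prescribed one takes part in an accepted event. In this case no two followed lines meet in $(a-\delta,a)$, and the accepted events yield $M$ disjoint $d$-tuples at height $a$.

If moreover $(I,C)$ is closed and one of these tuples is good, then the corresponding event $e$ satisfies (a) and (b). It also satisfies (c): no event outside $C\cup\{e\}$ is visible below $h_e$ as $(I,C)$ is closed, none between $h_e$ and $a$ by the preceding paragraph, and none above $a$ as the tuple is good. So the probability that $(I,C)$ is closed and no suitable $e$ exists is at most $2\varepsilon+\varepsilon_M$, which is arbitrarily small.
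\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
For each $j\notin I$, the pair $(V(I),V(I,j))$ has the law of $(V([n]),V([n+1]))$. This gives the implication from left to right. For the converse, we write $V=V(I)$ and $W=V(I,j_0)$ for a fixed $j_0\notin I$.

\emph{Step 1: finite horizon.} We claim that for $b\in\N$ and every Borel set $G$ of records,
\begin{equation}
\label{eq:finite}
\text{a.\,s.\ on }\{\P(W_b\in G\mid V_b)>0\},\text{ there is a }j\notin I\text{ with }V_b(I,j)\in G.
\end{equation}
As there are countably many diagrams, we may assume that all records in $G$ have the same diagram $\sigma$, and that $\sigma$ is a possible diagram of $W_b$. It consists of the events that belong to the history of $I$ and of $q\geq0$ further events, which we number from the top down. The heights in $W_b$ have a Lebesgue density. So a.\,s.\ on the event in \eqref{eq:finite}, the configuration $(I,C_0)$ of $V_b$ has the diagram required by $\sigma$, and the section of $G$ at its heights has positive $q$-dimensional Lebesgue measure. In dimension $0$, this means that the section is nonempty.

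We construct closed configurations $(I,C_i)$ for $i=1,\ldots,q$, where $C_i$ contains in addition the first $i$ further events, arranged as in $\sigma$. We maintain that the section of $G$ at the heights of $C_i$ has positive $(q-i)$-dimensional measure. Given $C_{i-1}$, Fubini's theorem shows that the heights for the $i$-th event that preserve this property form a set of positive measure. This set is the section of a Borel set that depends only on $G$ and $i$. It lies between consecutive heights of $C_{i-1}$, as $\sigma$ fixes the order.

The further events added so far lie above the $i$-th one. Hence only lines of $(I,C_0)$ are present at its height, and in $\sigma$ it is not visible from them. So its type $k$ has $m_k\geq1$, at most one of these lines takes part, and if one does, then $m_k=2$. All events of $\sigma$ above it are already in $C_{i-1}$, so $\sigma$ prescribes a target for each free box. Lemma \ref{lem:event} now yields $C_i$.

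Finally, we apply Lemma \ref{lem:lineage} with the set $C_q$, with the target that $\sigma$ prescribes for the last lineage, and with so many initial lineages that they cover all lines of $(I,C_q)$. This gives a $j\notin I$ such that $((I,j),C_q)$ is closed and has diagram $\sigma$. Each event of $\sigma$ is visible from the lines below it, so the record of this configuration is $V_b(I,j)$. It lies in $G$, which proves \eqref{eq:finite}.

\emph{Step 2: infinite horizon.} Let $\phi_b(W_b,V)=\P(W\in E\mid W_b,V)$. By martingale convergence, this tends a.\,s.\ to the indicator of $\{W\in E\}$ as $b\to\infty$. For $\varepsilon\in(0,1)$, the events
\[Z_b=\big\{\P\big(\phi_b(W_b,V)>1-\varepsilon\mid V\big)>0\big\}\]
therefore satisfy $\{p_E(V)>0\}\subset\liminf_bZ_b$ a.\,s.

Given $V_b$, the history $V$ is independent of $\F_b$. We may thus freeze the continuation of $V$ above $b$ and apply \eqref{eq:finite} to the set $\{w:\phi_b(w,V)>1-\varepsilon\}$. It follows that a.\,s.\ on $Z_b$, some $j\notin I$ satisfies $\phi_b(V_b(I,j),V)>1-\varepsilon$. For each $j\notin I$, the Markov property of $V(I,j)$ and the fact that $V$ is a function of $V(I,j)$ give
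\[\P(V(I,j)\in E\mid\F_b,V)=\phi_b(V_b(I,j),V)\quad\text{a.\,s.}\]
Hence the probability that $Z_b$ occurs and no $j$ satisfies $V(I,j)\in E$ is at most $\varepsilon$. We let $b\to\infty$, use Fatou's lemma, and let $\varepsilon\to0$.
\end{proof}

\subsection{Invariant events and couplings}
\label{sec:proof-invariants}
\begin{proof}[Proof of Theorem \ref{thm:invariants}]
We view $\rho$ as a structure on $\N$ with the relations $\rho(i,j)<q$ for rational $q$. Consider the formulas with finitely many free variables that are built from these relations and equality by negation, countable disjunction, and existential quantification over $\N$. By the theorem of Lopez-Escobar \cite[Theorem 16.8]{Kec}, every invariant Borel set is defined by such a formula without free variables.

We prove the following by induction on the formula $\varphi$. For every $n$ and every assignment of positions in $[n]$ to the free variables, there is a Borel set $E_\varphi$ such that for each tuple $I$ of length $n$, a.\,s., $\varphi$ holds at $I$ if and only if $V(I)\in E_\varphi$.

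For atomic formulas, this is true because $V(I)$ records all meetings of the lineages in $I$. Negations and countable disjunctions correspond to complements and unions. For $\exists y\,\varphi$, a witness is either one of the $n$ entries of $I$ or a new integer. The first possibility is covered by the induction hypothesis. By the induction hypothesis for $n+1$ and Proposition \ref{prop:extension}, the second is a.\,s.\ equivalent to $p_{E_\varphi}(V(I))>0$. This completes the induction. The case $n=0$ gives (i), where we note that $V(\emptyset)$ is empty if all $m_k\geq1$.

Up to null sets, $\{p_E=0\}$ is the largest Borel set $Z$ with $\P(V([n])\in Z,\,V([n+1])\in E)=0$. It thus depends only on the signature and on the null sets of the law of $V([n+1])$. Under the assumptions of (ii), the same sets $E_\varphi$ therefore serve for $\Xi$ and $\Xi'$. As $V(\emptyset)$ and $V'(\emptyset)$ are both empty, (ii) follows.
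\end{proof}

The next lemma is proved by the exhaustion argument of \cite{Ts}.

\begin{lem}
\label{lem:coupling}
Two probability measures $P$ and $P'$ on $\Uu$ that agree on all invariant Borel sets have a coupling under which the two ultrametrics a.\,s.\ differ by a bijection of $\N$.
\end{lem}
\begin{proof}
The set $\mathcal R\subset\Uu^2$ of pairs that differ by a bijection is an analytic equivalence relation. We use Kellerer's duality theorem for analytic sets \cite{Kel}, see also \cite{HS}, in the following form. Given two finite measures of equal mass, either $\mathcal R$ carries a nonzero measure whose marginals are dominated by them, or $\mathcal R$ is disjoint from a product of two Borel sets of full measure.

We choose successively measures on $\mathcal R$ whose marginals are dominated by what remains of $P$ and $P'$, each with at least half of the supremum of the possible masses. Their sum leaves remainders $P_0$ and $P_0'$ for which the first alternative fails. These remainders still agree on the invariant Borel sets. By the second alternative, there are Borel sets of full $P_0$- and $P_0'$-measure whose $\mathcal R$-saturations are disjoint. Disjoint invariant analytic sets are separated by an invariant Borel set $B$, see \cite[Exercise 14.14]{Kec}. Hence $P_0(\Uu)=P_0(B)=P_0'(B)=0$, and the sum is the required coupling.
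\end{proof}

\subsection{Proof of Theorem \ref{thm:measure}}
\label{sec:proof-measure}
\begin{proof}[Proof of (i)]
Let $0<a<h$. Let $w_1,\ldots,w_N$ be the masses of the blocks at height $a$, and let $z_i=w_i-1/N$, so that $\sum_iz_i=0$. Given the coalescent up to height $a$, any two of these blocks have merged by height $h$ with the same probability $p$. The sum
\[\sum_B\Big(\sum_{i\in B}z_i\Big)^2\]
over the blocks $B$ at height $h$ thus has conditional mean $(1-p)\sum_iz_i^2\leq\sum_iw_i^2$. Its mean is at most $\P(\rho(1,2)\leq2a)\leq a\,\Xi(\Delta)$. This is summable along $2a=2^{-j}$, which gives the asserted limits. The balls of rational radius, together with the empty set, are stable under intersection and generate the Borel sets. So their masses determine $\mu$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $Z$ be the event that no $e\in\omega$ with $m(e)=0$ has height at most $1$. Then $\P(Z)>0$. On $Z$, the history $V(\emptyset)$ is empty up to height $1$. By the Markov property, it is independent of $\F_1$ under $\P(\cdot\mid Z)$.

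The variable $Y=(\mu\otimes\mu)\{\rho\leq2\}$ is $\F_1$-measurable, and
\[\E[Y\mid\omega]=1-\prod_{e:\,h_e\leq1}(1-|x_e|_2^2).\]
As some type has $m_k=2$, this is not a.\,s.\ constant on $Z$. So for some $c$, both $Z\cap\{Y\leq c\}$ and $Z\cap\{Y>c\}$ have positive probability. Let $P_1$ and $P_2$ be the laws of $\rho$ given these events. They agree on the invariant Borel sets by Theorem \ref{thm:invariants}(i). Let $\pi$ be their coupling from Lemma \ref{lem:coupling}, and let $\pi^*$ be its image under exchanging the coordinates. For small $\delta>0$, the measure $\delta(P_1+P_2)$ is dominated by the law of $\rho$. We take $\delta(\pi+\pi^*)$ and put the remaining mass on the diagonal. In this coupling, the spaces are a.\,s.\ isometric, and their values of $Y$ differ with probability $2\delta$.
\end{proof}

\begin{rem}
\label{rem:unbounded}
The bound $K$ in \eqref{eq:standing} cannot be dropped from assertion (ii). Let $\nu$ have, for each $k\geq2$, a unit atom at the sequence with $k$ entries equal to $k^{-2}$. Then $\Xi$ is finite, and it is dust-free as $\sum_k1/k=\infty$. Merging all participants of each event can only lower the number of blocks. It gives a $\Lambda$-coalescent with $\gamma_n=O(n\log n)$, which stays infinite by \cite{S2}. Hence $\Xi$ stays infinite.

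Among the blocks at height $a$, consider those that contain a node of type at most $k$. They are finitely many, and they exhaust all blocks as $k\to\infty$. Take the least $k$ for which there are at least $1/a$ of them. This set is determined by the metric. If we use the uniform distribution on it in the proof of (i), then $\sum_iz_i^2\leq\sum_iw_i^2+a$. So the metric determines $\mu$ in this example.
\end{rem}

\subsection{Proof of the classification}
\label{sec:proof-class}
\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{Sufficiency.} There is nothing to show in class III. Let $\Xi$ and $\Xi'$ both be in class I or both in class II, with the same invariant. Then they have the same signature, and all $m_k\geq1$. By Theorem \ref{thm:invariants}(ii) and Lemma \ref{lem:coupling}, it suffices to show that $V([n])$ and $V'([n])$ have equivalent laws for each $n\geq1$.

In class I, the history reaches one line after finitely many events, by Lemma \ref{lem:absorb}. Afterwards it has no events if $g=\infty$, and it has events of type $1$ at rate $g$ otherwise. In class II, the history is empty for $n=1$. For $n\geq2$, the number of lines never increases, and it decreases at a positive rate until it equals $2$. From then on, the rates \eqref{eq:rates} are the two numbers of the invariant.

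In both classes, the history thus consists of an a.\,s.\ finite initial part and a continuation whose law is the same for $\Xi$ and $\Xi'$. The possible diagrams of the initial part depend only on the signature. For each of them, the ordered heights have an everywhere positive density by \eqref{eq:rates}. Hence the two laws are equivalent.

\emph{Necessity.} Let $\Xi\simeq\Xi'$. If one of the two comes down from infinity, then so does the other, as isometries preserve compactness. Both are then dust-free, and by Theorem \ref{thm:measure}(i), every isometry a.\,s.\ maps $\mu$ to $\mu'$. By \cite[Corollary 3.12]{G}, $\rho$ and $\rho'$ have the same law, so $\Xi=\Xi'$.

Now let both stay infinite. Nodes, their heights and types, and the lines above positive heights are defined by the metric of $X$. A.\,s., $\K$ is the set of types that occur. We have $m_k=0$ if and only if the heights of type $k$ are locally finite, and $m_k\leq1$ if and only if the nodes of type $k$ are locally finite on every line. So $\Xi$ and $\Xi'$ have the same signature and belong to the same class. In particular, visibility is defined by the metric.

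In class I, $g$ is the asymptotic density of the nodes of type $1$ on every line. In class II, start a visible history from any two distinct blocks at height $1$. The events in which its two lines enter the same node have asymptotic density $2\int x_1^2\,d\nu_2$, and the other events have asymptotic density $2\int x_1x_2\,d\nu_2$. These statements hold a.\,s.\ for all of the countably many starting blocks at once. So the invariants agree.

In class III, fix $n\geq2$ and again start from two distinct blocks at height $1$. Follow the visible history, but whenever there are more than $n$ lines, keep only $n$ of them, chosen uniformly at random. The number of lines is a Markov chain on $[n]$. We claim that it can move up from each state below $n$ that it visits. If $m_k=0$ for some $k$, then an event of type $k$ without participants adds $k$ lines. If $m_k=1$ for some $k\geq2$, then an event with one participant adds $k-1$ lines. In the remaining case, $1\notin\K$ as we are not in class I, and $\K$ contains some $k\geq3$ as we are not in class II. Then there are always at least two lines, and an event of type $k$ with two participants adds $k-2$ lines.

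Hence the chain spends infinite time in the state $n$. All mergers among its lines are visible. Count the mergers with given group sizes that occur in the state $n$, and divide by the time spent there. By the law of large numbers, this ratio converges a.\,s.\ to the total rate of such mergers among $n$ blocks, for all starting pairs at once. The procedure uses only the metric and independent randomization. So the merger rates of $\Xi$ and $\Xi'$ agree for all $n$, and $\Xi=\Xi'$.
\end{proof}

\section{Proof for the lookdown model}
\label{sec:proof-ld}
\begin{proof}[Proof of Theorem \ref{thm:ld}]
We first note that a.\,s.\ no particle dies. For rational $s<t$, infinitely many particles at time $s$ have descendants at time $t$, as the coalescent stays infinite. Particles keep their order, and children are born above their parents. So all particles at time $s$ are alive at time $t$, cf.\ \cite[Remark 5.1]{G}. Moreover, every particle is alive at some rational time.

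Backwards in time, the level of an ancestral line never increases, it decreases at each birth on this line, and it eventually equals $1$. Hence every particle descends through finitely many births from the particle on level $1$, which we take as the root.

We attach to each point $(t,x)$ an independent uniform variable $w\in(0,1)$. The points at which the parent is on level $\ell$ form a Poisson process with intensity $dt\otimes\kappa_\ell$, where
\[\kappa_\ell(dx\,dw)=x^{-1}(1-x)^{\ell-1}\Lambda(dx)\,dw.\]
This measure is $\sigma$-finite and atomless. It is infinite as the coalescent is dust-free. So there is a measurable map $T_\ell:(0,1)^2\to[0,\infty)$ that sends $\kappa_\ell$ to Lebesgue measure.

We name the particles by finite words $u$ over the alphabet $\Z\times\N^3$, and the root gets the empty word. Let $\eta_u^0$ be auxiliary independent Poisson processes on $\R\times[0,\infty)$ with Lebesgue intensity. We work with the filtration generated by them and by the lookdown model. Let $\beta_u$ be the birth time of the particle named $u$, with $\beta_u=-\infty$ for the root and $\beta_u=\infty$ if the name is not used. Let $L_u(t)$ be its level. We define a point process $\eta_u$ that agrees with $\eta_u^0$ up to time $\beta_u$. After $\beta_u$, it has the point
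\[\big(t,\,T_{L_u(t-)}(x,w)\big)\]
for each $(t,x,w)$ at which $u$ is the parent. If this is the $r$-th point of $\eta_u$, in the order of time, in the square $[z,z+1)\times[y-1,y)$, then the children born at it get the names $u\,(z,y,r,j)$, $j\in\N$, in the order of their levels.

We check by induction on the length of $u$ that this is well defined. Assume that $\beta_u$ is a stopping time and that $L_u$ is adapted. Then $L_u(t-)$ is predictable, and it is finite for all $t>\beta_u$. By the choice of the maps $T_\ell$, the compensator of $\eta_u$ is Lebesgue measure. In particular, $\eta_u$ is locally finite, and the name of each child is known at its birth. This gives the induction hypothesis for the children.

No two of the processes $\eta_u$ have a point at the same time. Together they form a marked point process whose compensator is deterministic and continuous in time, namely the product of Lebesgue measure and the counting measure on words. By Watanabe's characterization \cite[Chapter 25]{Kal}, applied on each half-line $(s,\infty)$, this is a Poisson process. So the $\eta_u$ are independent Poisson processes with Lebesgue intensity. Each particle $u$ lives forever, and it has infinitely many children at exactly those times of $\eta_u$ that come after its birth. This is the universal population. The genealogical distances at all times are determined by parents and birth times, which gives the last assertion.
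\end{proof}

\section*{List of notation}
{\small
\paragraph{Trees (Section \ref{sec:trees})}\mbox{}\\
$\rho$, $X$: genealogical distance on $\N$ and the completion of $(\N,\rho)$\\
$\Xi\simeq\Xi'$: the two trees can be coupled to be a.\,s.\ isometric\\
$\nu$, $\nu_k$: intensity of all events and of the events of type $k$\\
$\K$, $m_k$: set of types, and number of participants that makes type $k$ visible

\paragraph{Histories (Sections \ref{sec:visible} and \ref{sec:proof-extension})}\mbox{}\\
$\omega$, $h_e$, $x_e$, $k(e)$: Poisson set of events; height, box probabilities, and type of $e$\\
$V(I)$, $V_b(I)$: visible history of the tuple $I$, and its part below $b$\\
$(I,C)$: configuration with tuple $I$ and finite set of events $C$\\
$\Uu$: space of ultrametrics on $\N$

\paragraph{Evolving genealogies (Section \ref{sec:ld})}\mbox{}\\
$\rho_t$: genealogical distance in the lookdown model at time $t$\\
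$(U_t,d_t)$: universal population at time $t$
}

\end{document}
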